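# Grading Pure Type Systems: A Decidable Criterion for Normalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pure type systems describe a typed λ-calculus by a small table of permitted abstractions. No general method is known for reading off from the table whether the calculus normalizes. We solve this problem for all finite systems whose rules have the form (s₁, s₂, s₂) and whose axioms are functional and acyclic. This class contains the λ-cube, its analogues in every dimension, and Systems U and U⁻. As in graded modal dependent type theory, we measure use in terms and use in types separately, here in a semiring of polarities. A system fails to normalize exactly when both grades are mixed at an impredicative group of sorts, a condition decidable in polynomial time. The criterion reveals non-normalizing systems that do not contain U⁻, including one with no rule of the form (s, s, s).

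## 1 Introduction

Much of the character of a typed λ-calculus is fixed by what it allows to be passed to what. Pure type systems (PTSs) [2] record these permissions as rules between *sorts*. Take three sorts ∗ : □ : △, and write a ⇝ b when functions whose types have sort b may take arguments whose types have sort a. The rules

$$∗ ⇝ ∗ \qquad □ ⇝ ∗ \qquad □ ⇝ □$$

give System Fω. Adding ∗ ⇝ □ gives the Calculus of Constructions, which normalizes [6, 7]. Adding △ ⇝ □ instead gives System U⁻, which does not [4, 10].

Which tables normalize? Existing methods answer in one direction at a time. Normalization is proved by building a model [12, 18], by mapping into a known normalizing calculus, or by combining normalizing systems in safe ways [17]. It is refuted by reproducing a paradox, usually that of U or U⁻ [4, 5, 8]. Recent work shows that weak and strong normalization coincide for PTSs [16], but does not say which systems have them.

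We state our answer in the language of *grading*. Moon, Eades and Orchard [14] give each variable two semiring grades: one for its use in the subject of a judgment, and one for its use in the subject's type. A type-level grade of 0 allows substitution into the type to be skipped. We make a similar separation for all the variables of a sort at once, using a semiring of polarities.

The two grades turn out to determine normalization. If the subject grade is not mixed, a monotonicity argument suffices. If it is mixed, the type grades tell us how to interpret the variables that occur in types. Exactly one combination defeats this interpretation, and that combination yields a paradox.

Section 2 defines the grades and states the criterion, and Section 3 applies it. Section 4 proves normalization and Section 5 constructs the paradox. Section 6 discusses related work and the two cases that we leave open: cyclic axioms and general three-sorted rules.

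## 2 Grading a Pure Type System

### 2.1 Syntax and Typing

Terms are given by

$$M, N, A, B ::= x \mid s \mid Πx{:}A.B \mid λx{:}A.M \mid M\,N.$$

**Definition 1.** A *specification* consists of a finite set S of sorts, a partial function suc on S without cycles, and a binary relation ⇝ on S. We assume that every sort lies in the domain or the range of suc, since any other sort classifies nothing. A sort without a successor is a *top sort*.

The axioms are ⊢ s : suc s, and products are formed by

$$\frac{Γ ⊢ A : a \qquad Γ, x{:}A ⊢ B : b \qquad a ⇝ b}{Γ ⊢ Πx{:}A.B : b}.$$

The start, weakening, abstraction, application and β-conversion rules are the usual ones. We use the standard properties of functional PTSs [2, §5.2]: confluence, generation, substitution, subject reduction, and uniqueness of types up to conversion.

A term is *legal* if it is the subject or type of a derivable judgment. A system *normalizes* if every legal term, in every context, has a β-normal form.

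### 2.2 Degrees

As usual, we tag each variable with the sort of its declared type. This tag is its *degree*. Degrees extend to terms by

$$\deg(M N) = \deg(λx{:}A.M) = \deg(Πx{:}A.M) = \deg M, \qquad \deg s = \mathrm{suc}(\mathrm{suc}\ s),$$

where an undefined successor is a symbol ⊤ ∉ S.

By induction on derivations, Γ ⊢ M : A and Γ ⊢ A : d imply deg M = d. Hence a type of sort s has degree suc s. A legal application M N has deg N ⇝ deg M, and a legal abstraction λx:A.M has deg x ⇝ deg M.

For X ⊆ S, an *X-redex* is a term (λx:A.M) N with deg M ∈ X and deg N = deg x. Every legal redex is an S-redex. The system is *X-normalizing* if every legal term reduces to one without X-redexes.

### 2.3 Subject Grades and Type Grades

Grades are the subsets of the group {+, −}, written 0, +, − and ±. Addition is union and multiplication is pointwise.

View ⇝ as a directed graph, and give a walk the sign + if its length is even and − if it is odd. For X ⊆ S, let w_X(a, b) be the sum of the signs of all walks from a to b inside X, including the empty walk. It records the polarities with which types of sort a can occur inside types of sort b. Write suc X = {suc s | s ∈ X, s not top}.

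**Definition 2.** A *block* is a nonempty P ⊆ S with w_P(a, b) ≠ 0 for all a, b ∈ P.

- Its *subject grade* is σ(P) = w_P(a, a), which does not depend on a ∈ P.
- The *type grade* of a sort t ∈ suc P is

$$τ_P(t) = \sum \{\, w_{\mathrm{suc}\,P}(t, q) \mid q ∈ \mathrm{suc}\,P,\ q ⇝ p \text{ for some } p ∈ P \,\}.$$

If σ(P) = +, the block splits into two parts, and every rule inside P goes from one part to the other. Otherwise σ(P) = ±, and any two sorts of P are joined by walks of both signs.

Terms with degree in suc P are the ones that compute types with sort in P. The type grade says how such terms can flow into the variables that these types bind.

**Definition 3.** A block K is *impredicative* if a ⇝ b for some a, b ∈ K, and suc t ⇝ t′ for some t, t′ ∈ K. A *knot* is a pair of blocks (P, K) such that

1. K ⊆ suc P and K is impredicative;
2. σ(P) = ±;
3. τ_P(t) = ± for all t ∈ K.

**Theorem 1.** *A specification normalizes if and only if it has no knot.*

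A knot remains a knot when P is enlarged to a strongly connected component of S, and then K to a component of suc P. The grades are computed by reachability in S × {+, −}. Normalization is therefore decidable in polynomial time.

The recent preprint [16] proves that every weakly β-normalizing PTS is strongly β-normalizing. With it, Theorem 1 also characterizes strong normalization. Our proofs do not use that result.

## 3 Case Studies

In these examples the sorts are 1 : 2 : ⋯ : n.

### 3.1 Recovering the Cube and System U⁻

An impredicative K ⊆ suc P needs a chain of three sorts. So the λ-cube has no knots. In U⁻, the pair ({1}, {2}) is a knot.

Suppose a system is non-dependent, meaning that i ⇝ j implies i ≥ j. Then all blocks are singletons. The system fails to normalize exactly when three consecutive sorts carry the four rules of U⁻.

### 3.2 Paradoxes without U⁻

With three sorts, a knot must have 1 ∈ P and either K = {2} or K = {2, 3}. Consequently, a three-sorted system fails to normalize exactly when it has the rule 3 ⇝ 2 and satisfies one of the following:

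- it has 1 ⇝ 1, 2 ⇝ 1 and 2 ⇝ 2;
- it has 2 ⇝ 2, and 1 and 2 lie in a common block;
- it has 2 ⇝ 3, and {1, 2, 3} is a block of subject grade ±.

The first case is U⁻. An instance of the third is

$$1 ⇝ 2, \qquad 2 ⇝ 3, \qquad 3 ⇝ 1, \qquad 3 ⇝ 2.$$

This system cannot form A → A for any type A. No morphism maps U⁻ into it, yet it does not normalize.

### 3.3 Harmless Impredicativity

Both grades matter. On four sorts, replace the rule 1 ⇝ 1 of U⁻ by 1 ⇝ 4 and 4 ⇝ 1. The block {1, 4} has subject grade +, and the system normalizes.

On five sorts, take

$$1 ⇝ 1,\quad 1 ⇝ 3,\quad 3 ⇝ 1,\quad 2 ⇝ 4,\quad 4 ⇝ 2,\quad 5 ⇝ 4,\quad 2 ⇝ 1.$$

Here P = {1, 3} has subject grade ±, and its types quantify over the impredicative block {2, 4}. But τ_P(2) = + and τ_P(4) = −, so the system normalizes. Adding 4 ⇝ 1 creates a knot.

## 4 Metatheory

We first show that the redexes of one block terminate, and then combine the blocks. Every variable receives two independent interpretations: a term for its use in subjects, and an environment entry for its use in types.

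### 4.1 Saturated Sets

Fix a block P. Let SN be the set of all terms, legal or not, with no infinite sequence of P-redex contractions. Such contractions preserve degrees.

**Definition 4.** A set Y ⊆ SN is *saturated* if:

1. it contains H N̄ whenever H, N̄ ∈ SN and H is a variable, a sort or a product;
2. it contains (λx:A.M) N N̄ whenever (λx:A.M) N is a P-redex, A, N ∈ SN, and M[N/x] N̄ ∈ Y.

Write Ω for the collection of saturated sets. By the standard arguments, SN ∈ Ω and Ω is closed under intersections, so it is a complete lattice. It is also closed under

$$Y ⇒_a Z = \{M \mid M N ∈ Z \text{ for all } N ∈ Y \text{ of degree } a\}.$$

**Definition 5.** A *valuation* gives each legal context a set of environments. The empty context has one. Those for Γ, x:A are the pairs (e, u), where e is an environment for Γ and u ranges over a nonempty set depending on e and A. The valuation assigns |A|_e ∈ Ω to every type A over Γ, subject to the following conditions.

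- **(V1)** |A|_e is unchanged by converting A or extending e. It is SN unless A has a sort in P.

Now let Πx:A.B have a sort in P, and call N *admissible* if N ∈ |A|_e and deg N = deg x.

- **(V2)** If M ∈ |Πx:A.B|_e, then M N ∈ |B|_{e,u} for all admissible N and all u.
- **(V3)** The converse holds when M is an abstraction of x.
- **(V4)** If Γ ⊢ N : A, then |B[N/x]|_e = |B|_{e,u} for some u.

**Lemma 1 (Soundness).** *If P has a valuation, every legal term is in SN.*

*Proof.* Let Γ ⊢ M : A, let e be an environment, and let ρ be a degree-preserving substitution with ρ(y) ∈ |B|_e for each y:B in Γ. We prove Mρ ∈ |A|_e by induction on the derivation. The identity substitution then gives the lemma.

Start, weakening and conversion follow from (V1). Sorts belong to every saturated set. For a product, extend ρ by x ↦ x and e by any u. The induction hypothesis puts both components in SN, so the product belongs to every saturated set.

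For an abstraction or application whose degree is outside P, we need only membership in SN. Its components are in SN by induction, as for products, and its root never becomes a P-redex.

An application with degree in P is handled by (V2) and (V4). For an abstraction λx:A.M with degree in P, the premise typing its product gives Aρ ∈ SN. The premise typing its body gives Mρ[N/x] ∈ |B|_{e,u} for all admissible N and all u. Saturation and (V3) finish the case. ∎

### 4.2 Subject Grade +

**Lemma 2.** *A block P with σ(P) = + has a valuation.*

*Proof.* Split P into parts P₀ and P₁, with every rule inside P crossing between them. For Y ∈ Ω, let F(Y) consist of those M such that M N̄ ∈ SN whenever each Nᵢ is in SN, and each Nᵢ with degree in P is in Y.

F is an antitone map on Ω, so F∘F has a fixed point Y₀. Put Y₁ = F(Y₀); then Y₀ = F(Y₁). Use trivial environments, and interpret all types with sort in Pᵢ by Yᵢ.

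Conditions (V1), (V2) and (V4) are immediate. For (V3), the hypothesis gives M x ∈ SN, hence M ∈ SN. Consider a nonempty argument list as in the definition of F. If its first entry has degree deg x, that entry is admissible and the hypothesis applies. Otherwise M and that entry never form a P-redex, so the application is in SN. ∎

### 4.3 Subject Grade ±

Suppose now that σ(P) = ± and that there is no knot (P, K). Assume that the system is X-normalizing for X = suc P, and for X = suc K whenever K ⊆ suc P.

Write τ for τ_P, extended by 0 outside suc P. A sort is *visible* if its type grade is nonzero. It is *frozen* if it lies in suc P and has type grade 0. Terms inherit these attributes, and their grade, from their degree. A *P-type* is a type whose sort is in P.

Definition 2 gives two facts about a sort a ∈ suc P:

- **(F1)** If a ⇝ t and t is visible, then τ(a) ⊇ (−)·τ(t). In particular, a is visible.
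- **(F2)** If a ⇝ p ∈ P, then τ(a) is + or ±.

Fix an infinite legal context Δ containing a variable of every type over Δ. It is obtained by dovetailing. We regard terms over Δ up to conversion.

For types over Δ, write B ≺ A if both have sorts of type grade ±, and B is the type of an argument in some well-typed application y N₁ ⋯ N_k with y : A.

**Lemma 3.** *The relation ≺ is well-founded.*

*Proof.* If B ≺ A, there is a rule from the sort of B to the sort of A. An infinite descending chain would therefore eventually stay in one strongly connected component K of suc P. This component contains a rule and has type grade ±. Since (P, K) is not a knot, there is no rule from suc K into K.

For h ≥ 0, call a type with sort in K *h-rigid* if it is one of:

- a sort;
- a variable applied to zero or more arguments;
- a product Πx:B.C, where C is h-rigid and, if B has its sort in K, B is (h−1)-rigid.

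No type is (−1)-rigid. By (suc K)-normalization, every type with sort in K reduces to an h-rigid one for some h.

The head variables in the second clause have degrees in suc K. The variables bound in the third clause do not. Substituting for the latter therefore preserves h-rigidity. By confluence, types in the first two clauses are not convertible to products. Hence the least possible h decreases strictly along the chain, a contradiction. ∎

**Domains.** We give every type A over Δ a nonempty set D(A), according to the type grade of its sort. An *argument for A* is a pair (N, v) with Δ ⊢ N : A and v ∈ D(A).

*Grade 0.* Put D(A) = {•}.

*Grade ±.* Let D(A) be the set of all functions from *stacks* for A to Ω. The empty list ε is a stack for every A. If A converts to Πx:B.C, then (N, v)π is a stack for A whenever (N, v) is an argument for B and π is a stack for C[N/x]. By (F1) and Lemma 3, this recursion is well-founded.

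*Grades + and −.* Let 𝕍 be the union of the domains defined so far. For a set Z, let Z^♯ be the set of finite lists of pairs (N, v), where N is a term over Δ and v ∈ Z ⊔ 𝕍. Define

$$𝔹_0 = ∅, \qquad 𝔸_n = Ω^{𝔹_n^♯}, \qquad 𝔹_{n+1} = Ω^{𝔸_n^♯}.$$

An inclusion 𝔹_n ⊆ 𝔹_{n+1} induces a surjective restriction map 𝔸_{n+1} → 𝔸_n, and hence an inclusion 𝔹_{n+1} ⊆ 𝔹_{n+2}. Put

$$𝔹 = \bigcup_n 𝔹_n, \qquad 𝔸 = Ω^{𝔹^♯}.$$

Set D(A) = 𝔸 for grade + and D(A) = 𝔹 for grade −.

For f, f′ ∈ 𝔸, write f ∼_n f′ if they agree on 𝔹_n^♯. Restriction 𝔸 → 𝔸_n is surjective. Thus 𝔹_{n+1} is precisely the set of functions 𝔸^♯ → Ω that respect ∼_n in every entry.

So all visible values are Ω-valued functions on lists. We apply them by (f·u)(π) = f(uπ). This operation preserves 𝔸 and each 𝔹_n.

An environment e for Γ successively assigns to each x:A an argument (θ(x), ξ(x)) for Aθ. Thus θ is a well-typed substitution into Δ, and ξ(x) ∈ D(Aθ).

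**Definition 6.** A legal term that is visible, or is a P-type, is *tame* if it has one of these forms:

1. a variable, a sort, or a product whose sort is outside P;
2. a visible application M N, with M tame and N tame if visible;
3. a visible abstraction with tame body;
4. a P-type Πx:A.B, with B tame and A tame if it is a P-type;
5. a P-type x N̄ with x frozen.

By (suc P)-normalization, every visible term and every P-type has a tame reduct. Define the values of tame terms by

$$\begin{aligned}
⟦x⟧_e &= ξ(x) && \text{for } x \text{ visible},\\
⟦M N⟧_e &= ⟦M⟧_e·(Nθ, ⟦N⟧_e) && \text{in case 2},\\
⟦λx{:}A.M⟧_e(uπ) &= ⟦M⟧_{e,u}(π) && \text{for } u \text{ an argument for } Aθ,\\
⟦Πx{:}A.B⟧_e(π) &= \bigcap_u \bigl(|A|_e ⇒_{\deg x} |B|_{e,u}\bigr) && \text{in case 4}.
\end{aligned}$$

The intersection ranges over the arguments for Aθ. In the second clause, an invisible N contributes the value •. An abstraction returns SN on all other lists, and every remaining tame term denotes the constant function SN. Finally, |A|_e = ⟦A⟧_e(ε) for tame P-types, and |A|_e = SN for types that are not P-types.

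We must check that a term of grade − denotes an element of 𝔹. Write ℓ(M) ≥ 1 for the size of M.

**Lemma 4 (Bounded use).** *Let M be tame, and suppose that all values of grade − in e lie in 𝔹_n. Let e′ differ from e only by replacing values of grade + by ∼_{n+ℓ(M)}-related ones. Then ⟦M⟧ is well defined at e and e′, and:*

1. *if M has grade +, then ⟦M⟧_e ∼_n ⟦M⟧_{e′};*
2. *otherwise ⟦M⟧_e = ⟦M⟧_{e′};*
3. *if M has grade −, then ⟦M⟧_e ∈ 𝔹_{n+ℓ(M)}.*

*Proof.* We use induction on M, for all n. Variables and constant values are immediate.

*Application M N.* By (F1), there are three cases.

- M has grade + and N has grade −. Then N has the same value at e and e′, lying in 𝔹_k for k = n + ℓ(N). Apply the hypothesis to M with k in place of n.
- M has grade − and N has grade +. Then M has the same value at e and e′, lying in 𝔹_k for k = n + ℓ(M). This value respects ∼_k. Apply the hypothesis to N with k in place of n.
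- N has grade ± or is invisible. It supplies the same argument at e and e′, and the hypothesis for M suffices.

*Abstraction λx:A.M.* At grade +, we compare values on lists uπ ∈ 𝔹_n^♯. Extending the environments by u preserves the bound n, so the hypothesis applies. At grade ±, the variable x has grade ± or is invisible, and the same is true.

At grade −, the variable x does not have grade −. Put k = n + ℓ(M). If uπ and u′π′ are entrywise ∼_k-related, then u is an argument for Aθ exactly when u′ is. In that case ⟦M⟧_{e,u} = ⟦M⟧_{e′,u′} ∈ 𝔹_k, and this function agrees on π and π′. So the abstraction has the same value at e and e′, and that value lies in 𝔹_{k+1}.

*Product Πx:A.B.* By (F2), x does not have grade −. The same n therefore serves for every u in the intersection. The hypothesis gives equal values at ε for the components, and hence equal intersections. Constant functions lie in 𝔹₁. ∎

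Environments are finite, so each one admits some bound n.

**Lemma 5 (Substitution and conversion).**

1. *Let Γ, x:A ⊢ M : B and Γ ⊢ N : A. Suppose that M is tame, x is not frozen, and N is tame if visible. Then M[N/x] is tame, and ⟦M[N/x]⟧_e = ⟦M⟧_{e,u} for u = (Nθ, ⟦N⟧_e).*
2. *Convertible tame terms have equal values.*

*Proof.* For (1), use induction on M, allowing further declarations after x. The head variable in case 5 is frozen, so it is never replaced. The other cases follow from the defining clauses and the fact that unused variables do not affect values.

For (2), by confluence it suffices to treat one reduction step from a tame term. A root redex falls under case 2. Its bound variable is not frozen, by (F1), so (1) applies. A step in a component that is required to be tame is handled by induction. Any other component affects the value at most through the conversion class of its θ-instance. ∎

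**Lemma 6.** *The block P has a valuation.*

*Proof.* Interpret each P-type through any tame reduct. Lemma 5(2) makes this well defined and gives (V1). The product clause gives (V2) and (V3). For (V4), the variable x is not frozen, by (F2). Choose tame reducts of B and, if it is visible, of N, and apply Lemma 5(1). ∎

### 4.4 Normalization

**Theorem 2.** *A specification without knots is X-normalizing for every X ⊆ S.*

*Proof.* The height of a sort is the number of times suc can be applied to it. We use induction on the greatest height in X; the empty set is trivial.

Let P be a strongly connected component of the graph restricted to X. The sets assumed normalizing in Section 4.3 are empty or have smaller height. So P has a valuation, by Lemma 2 or Lemma 6. By Lemma 1, contraction of P-redexes terminates on legal terms.

Order the components so that, when a ⇝ b crosses between two of them, the component of b comes first. Eliminate their redexes in this order.

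Contracting a redex of degree b, whose bound variable has degree a, can create redexes only of degree a or b. Since a ⇝ b, it creates none in a component already treated. The process therefore ends without X-redexes. ∎

Taking X = S proves one direction of Theorem 1.

## 5 From a Knot to a Paradox

Let (P, K) be a knot. The system may have neither implication nor quantification over the kinds that we need. We recover both up to truth value, and then run the Burali-Forti argument.

### 5.1 Recovering Classical Logic

Choose a base type o_s : s for each s ∈ P. If s is not top, let o_s be a variable. If s is top, temporarily adjoin a fresh sort o_s with the axiom o_s : s and no rules.

Let Γ₀ declare these variables, together with c_{ab} : o_a → o_b for each rule a ⇝ b inside P. As P is a block, any context extending Γ₀ inhabits either all of the o_s or none. Call it *consistent* if it inhabits none.

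**Lemma 7.** *If Γ₀ is inconsistent, the original system does not normalize.*

*Proof.* By generation, a normal term of type o_b in Γ₀ must be c_{ab} N, with N normal of type o_a. There is no smallest such term. By subject reduction, an inhabitant of o_b therefore has no normal form.

Each top sort s is the successor of some original sort. Replacing o_s by that sort preserves derivations and neither creates nor removes redexes. ∎

Suppose, for a contradiction, that Γ₀ is consistent. Call types with sort in P *formulas*.

Build an increasing sequence of contexts, considering in turn every formula Πx̄:Ā. o_b that becomes legal. Append the declarations x̄:Ā whenever doing so preserves consistency. Let Δ now denote the union, and call a formula *true* if it is inhabited in Δ. Then

> Πx̄:Ā. o_b is true if and only if the telescope x̄:Ā has no inhabitants in Δ.

Indeed, if the declarations were refused, λ-abstraction inhabits the formula. If the formula and the telescope were both inhabited, Δ would be inconsistent.

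For a rule a ⇝ b inside P, the formula A → o_b thus expresses negation, and A → A′ → o_b expresses "not both". Since σ(P) = ±, an even number of negations moves any formula to any sort of P, preserving its truth value. All Boolean operations are therefore expressible.

If D has sort q and q ⇝ b ∈ P, then Πx:D. A → o_b expresses "no x : D satisfies A", after moving A to a suitable sort. So we can quantify over the terms of every such D. All these constructions commute with substitution.

### 5.2 Recovering Quantifiers

For t ∈ suc P, choose r_t ∈ P with r_t : t. Write ⟨A⟩_t for the formula A moved to sort r_t.

A type of the form D = Πȳ:B̄. r_t is *relational*. For M, M′ : D, write M ≈ M′ if M N̄ and M′ N̄ have the same truth value for all arguments N̄ in Δ.

Along a rule t ⇝ u inside suc P, the *power* of a type D of sort t is the relational type D → r_u. Iterating defines the power of D along a walk. For relational D and a walk t ⇝ u ⇝ v, define

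$$\mathrm{up}(M) = λk{:}D → r_u.\ ⟨k\,M⟩_v, \qquad \mathrm{down}(F) = λȳ{:}B̄.\ \bigl⟨F\,(λz{:}D.\ ⟨z\,ȳ⟩_u)\bigr⟩_t.$$

By β-reduction, down(up(M)) ≈ M. Also, down preserves ≈, because F occurs only at the head of a formula. Composition gives maps with these two properties along every even walk.

Now let D be relational with sort t ∈ K. Since τ_P(t) = ±, some even walk inside suc P leads from t to a sort with a rule into P. Fix such a walk for each t, and let D° be the set of terms down(F), where F inhabits the corresponding power of D. We obtain:

> Quantification over D° is expressible, and every term of type D is ≈-equivalent to a member of D°.

### 5.3 An Impredicative Domain

Choose t, t′ ∈ K with suc t ⇝ t′. As K is a block containing a rule, there is a nonempty closed walk in K through t and t′. Repeating it four times gives

$$t = t_0 ⇝ t_1 ⇝ ⋯ ⇝ t_m = t,$$

with m even and t_p = t′ for some p ≥ 3. Choose j ∈ {1, 2} with j ≡ p (mod 2), so that j + 2 ≤ p. For κ, κ′ : t, define the following types.

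- C(κ) is the power of κ along positions 0 to j.
- Rel(κ, κ′) = C(κ) → C(κ′) → r_{t_{j+1}}.
- W(κ) is the power of Rel(κ, κ) along positions j + 1 to p − 1.
- V = Πκ:t. W(κ) → W(κ) → r_{t′}.
- U is the power of V along positions p to m.

The rule suc t ⇝ t′ makes V legal. Since U has sort t, it may be substituted for κ.

Both p − j − 2 and m − p + j are even. We therefore have up and down maps between Rel(κ, κ) and W(κ), and between V and C(U).

Let individuals range over C(U)° and relations over Rel(U, U)°. Represent unary predicates by the diagonals of relations. By Sections 5.1 and 5.2, every second-order formula over this structure is expressible, and defines a relation of the structure. We do not assume extensionality.

A *graph* g = (R, T) consists of a relation and a predicate. Write g_a = (R, R(·, a)). For g′ = (R′, T′), define g ≼ g′ to mean that some relation Z satisfies

$$∀a ∈ T\ ∃b ∈ T′.\ Z(a,b), \qquad Z(a,b) ∧ R(a′,a) → ∃b′.\ R′(b′,b) ∧ Z(a′,b′).$$

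This relation is transitive, by composition. It is reflexive, using Z(a, b) := ∀c. R(c, a) → R(c, b).

Write g < g′ if g ≼ g′_b for some b ∈ T′. If Z witnesses g ≼ g′ and Z(a, b) holds, then Z also witnesses g_a ≼ g′_b. It follows that < absorbs ≼ on either side.

Define

$$\mathrm{Has}(x, (R, T)) := \mathrm{down}(x)\ U\ \mathrm{up}(R)\ \mathrm{up}(T).$$

Say that x *codes* g if, for all graphs h, Has(x, h) holds exactly when h ≼ g. Graphs with a common code are related by ≼ in both directions.

**Lemma 8.** *Every graph has a code.*

*Proof.* Given g, consider the following term of type V:

$$v = λκ{:}t.\ λw, w′{:}W(κ).\ \bigl⟨(\mathrm{down}(w), \mathrm{down}(w′)) ≼ g\bigr⟩_{t′}.$$

In this occurrence of ≼, the individuals of the left graph range over C(κ)°, and Z ranges over Rel(κ, U)°. Setting κ = U gives the relation ≼ defined above.

Choose x ∈ C(U)° with x ≈ up(v). Then down(x) ≈ v. Hence Has(x, (R, T)) is equivalent to (down(up(R)), down(up(T))) ≼ g. The formula ≼ uses its relations only at the heads of atoms, so this is equivalent to (R, T) ≼ g. ∎

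**Theorem 3.** *A specification with a knot does not normalize.*

*Proof.* Call (R, T) *ill-founded* if some predicate I meets T and satisfies ∀a ∈ I ∃a′ ∈ I. R(a′, a). Define a graph G = (E, T₀) as follows:

- E(y, x) holds if y and x code graphs h and g, respectively, with h < g;
- T₀(x) holds if x codes a graph that is not ill-founded.

First, if x codes g = (R, T), then g ≼ G_x. Take Z(a, y) to mean that y codes g_a. The two simulation conditions follow from Lemma 8, since g_a < g for a ∈ T, and g_{a′} < g_a whenever R(a′, a).

Second, G is not ill-founded. Suppose that I witnesses otherwise, and let x ∈ I code a graph g that is not ill-founded. Whenever y ∈ I codes h, some y′ ∈ I has E(y′, y), and so codes a graph h′ < h. Define

$$I′(a) := ∃y ∈ I\ ∃h.\ y \text{ codes } h\ ∧\ h ≼ g_a.$$

Applying the observation to x and g shows that I′ meets the predicate of g. Applying it to a witness of I′(a) gives h′ < g_a, hence some a′ with R(a′, a) and I′(a′). Thus g is ill-founded, a contradiction.

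Finally, let ω code G. The second point gives T₀(ω), and the first gives G ≼ G_ω. Hence G < G, and E(ω, ω) holds. The predicate I(x) := E(x, x) now shows that G is ill-founded.

This contradiction shows that Γ₀ is inconsistent. Lemma 7 completes the proof. ∎

Theorems 2 and 3 together give Theorem 1.

## 6 Discussion

**Grading and Polarity.** The language of subject grades and type grades comes from Moon, Eades and Orchard [14], who likewise separate subject use from type use and treat grade 0 as permission to ignore substitution. Their grades annotate individual binders, whereas ours are computed for whole sorts. The four polarities are familiar from variance analysis [1]. Lemma 2 adapts Mendler's argument for positive recursive types [13]. The domains 𝔸 and 𝔹 resemble Scott's inverse limit construction, with finite depth imposed on one polarity only.

**Normalization of Pure Type Systems.** Saturated sets and the erasure of irrelevant dependencies follow Geuvers [6] and Geuvers and Nederhof [7]. Classifying terms by sorts is central to Barthe, Hatcliff and Sørensen [3], and to Mull's study of tiered systems and their irrelevant rules [15]. Terlouw [18] and Melliès and Werner [12] give general sufficient conditions, in terms of a model that must be supplied. Closest in aim are Roux and van Doorn [17], who give structural operations on specifications that preserve normalization. We know of no earlier effective criterion that is both necessary and sufficient for the class treated here.

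**Paradoxes.** The final argument of Section 5 is the Burali-Forti paradox, introduced to type theory by Girard [8]. Its presentation through graphs is indebted to Miquel [11], and its use of codes to the inconsistency of second-order abstraction for order types [9]. Coquand and Herbelin [5] derive looping combinators from inconsistency in a class of logical PTSs. What is needed in addition here is to recover the logic when the usual function spaces and quantifiers are absent.

**Further Work.** We have not decided normalization for all finite PTSs. Section 5 does not use acyclicity of the axioms, but the induction in Theorem 2 does. We do not know whether knots are the only obstruction when axioms are cyclic. Rules (a, b, c) with b ≠ c raise a second difficulty: they can limit how often a sort occurs within a type. A criterion for them would probably need grades that count uses as well as recording polarity.

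**Conclusions.** For the systems of Definition 1, normalization depends on two finite calculations: how terms can be used by terms, and how they can be used by types. Impredicativity destroys normalization exactly when both kinds of use have mixed polarity.
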